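\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\M{\mathbb M}
\def\cO{\mathcal O}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\begin{center}
{\bf\Large A short construction of weak solutions to the stochastic porous media equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

{\bf Abstract}. We give an elementary proof of the theorem of Barbu, Bogachev, Da Prato and R\"ockner on the degenerate stochastic porous media equation and its Kolmogorov operator in $L^2(H,\nu)$, where $\nu$ is infinitesimally excessive. The expected distance between two approximating solutions is a $2$-Lipschitz function of the starting point. Using it as a test function for $\nu$ shows that the approximations converge as paths. Neither potential theory nor the variational theory of SPDE is needed. The proof covers all growth exponents $r>1$ and all trace class noises.

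\vskip .1cm
\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 76S05, 47D07, 60J25.

\section{Introduction}

Let $\cO\subset\R^d$ be bounded and open, and let $\Delta$ be the Dirichlet Laplacian on $\cO$. The stochastic porous media equation
\begin{equation}\label{spde}
dX_t=\Delta\Psi(X_t)\,dt+\sqrt C\,dW_t
\end{equation}
was solved by way of its Kolmogorov operator in \cite{DR04} for certain nondegenerate $\Psi$. The degenerate case is due to Barbu, Bogachev, Da Prato and R\"ockner \cite{BBDR}. Our purpose is to give a short proof of their theorem. We begin with the setting.

The state space is $H=H^{-1}(\cO)$, with norm $|\cdot|$ and inner product $\langle x,y\rangle=\int_\cO x\,(-\Delta)^{-1}y$. The process $W$ is a cylindrical Wiener process in $H$. Throughout we assume:
\begin{itemize}
\item[(A1)] {\it $C$ is a symmetric nonnegative trace class operator on $H$.}
\item[(A2)] {\it $\Psi\in C^1(\R)$, and for some $r>1$ and $\kappa_0,\kappa_1,\kappa_2>0$,}
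$$\kappa_0|s|^{r-1}\le\Psi'(s)\le\kappa_1|s|^{r-1}+\kappa_2,\qquad s\in\R.$$
\end{itemize}
Put $F(x):=\Delta\Psi(x)$ on $D(F):=\{x\in L^2(\cO):\Psi(x)\in H^1_0(\cO)\}$, so that $|F(x)|^2=\int_\cO|\nabla\Psi(x)|^2$. The Kolmogorov operator of \eqref{spde} is
$$
N_0\varphi=\tfrac12\Tr(CD^2\varphi)+\langle F,D\varphi\rangle,\qquad\varphi\in C_b^2(H).
$$
As in \cite{BBDR}, $\cM$ denotes the class of \emph{infinitesimally excessive measures}. These are the Borel probability measures $\nu$ on $H$ such that $\nu(D(F))=1$, $\int|F|^2d\nu<\infty$ and, for some $\lambda\ge0$,
\begin{equation}\label{exc}
\int_HN_0\varphi\,d\nu\le\lambda\int_H\varphi\,d\nu\qquad\text{for all }0\le\varphi\in C_b^2(H).
\end{equation}
Examples, with $\lambda=0$, are constructed in \cite{BDR}.

The result of \cite{BBDR} has three parts. For every $\nu\in\cM$, the closure of $N_0$ generates a semigroup on $L^2(H,\nu)$. This semigroup is given by a continuous strong Markov process which solves the martingale problem from every point of an invariant set of full measure. Finally, that process is unique. These are Theorems 4.1, 5.1 and 5.2 both there and below. In \cite{BBDR}, $C$ is diagonal in the eigenbasis of $\Delta$ and satisfies a further summability condition, and the last two parts require $r\ge2$. We need none of these restrictions. The separate results of \cite{BBDR} on the strong Feller property and on the support of $\nu$ are not considered here.

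Two routes to such a process are known. The first starts from the $L^2$-semigroup and uses potential theory. In \cite{BBDR} one builds an excessive function with compact level sets, deduces that a capacity is tight, and applies Stannat's theory of generalized Dirichlet forms \cite{St}. The martingale problem is then treated as in \cite{DR02}. More general criteria of this type are given in \cite{BBR}. For related semilinear equations, \cite{DRW} goes on to obtain strong solutions by a Yamada--Watanabe argument.

The second route is the variational method \cite{KR}, applied to \eqref{spde} in \cite{DRRW} and simplified in \cite{MSS}. It rests on coercivity estimates, the identification of weak limits, and an It\^o formula in a Gelfand triple. It gives a solution from every $x\in H$, which is more than is asserted here, but the drift takes values in a larger space than $H$. Gess \cite{G} obtains an $H$-valued drift from the gradient structure of the equation, for sufficiently regular noise. On this route the solution must afterwards be related to $\nu$ and to the closure of $N_0$.

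We use \eqref{exc} itself as the only a priori estimate. Let $G,K$ be smooth dissipative drifts close to $F$ in the norm $\|\cdot\|$ of $L^2(\nu)$, and let $X^G,X^K$ be the corresponding solutions, with the same noise and starting point. Then
$$|X^G_t-X^K_t|\le\int_0^t|G-K|(X^G_s)\,ds.$$
One would like to bound the law of $X^G_s$, started from $\nu$, by $e^{\lambda s}\nu$. Condition \eqref{exc} gives this only on Lipschitz test functions, with an error proportional to their Lipschitz constant, and the constant of $|G-K|$ blows up. So we test instead with the quantity to be estimated,
$$x\mapsto\E\sup_{s\le t}|X^G_s(x)-X^K_s(x)|,$$
whose Lipschitz constant is at most $2$ for all $G$ and $K$. A Gronwall argument yields
\begin{equation}\label{cauchy}
\int_H\E\sup_{t\le T}|X^G_t(x)-X^K_t(x)|\,\nu(dx)\le Te^{\lambda T}\bigl(\|G-K\|+2\|G-F\|\bigr).
\end{equation}
Thus the approximations converge as paths. The limit is continuous, and it inherits the strong Markov property from the noise.

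This step (Lemma \ref{key} and its use in Proposition \ref{ae}) is, to our knowledge, new. The other ingredients are known. Lemma \ref{kolm} and the range argument in \S4 are a variant of the argument in \cite{DR02,BBDR}, with finite dimensional mollification in place of Gaussian smoothing. Bounds like Lemma \ref{almost} are familiar from the perturbation theory of contractive Markov processes, see \cite{HZ,RS}. Lemma \ref{lsc} is Minty's argument \cite{M}.

In \S2 we record the properties of $F$ and of its solutions that we use, and in \S3 we introduce the approximations. The Kolmogorov equation is solved in \S4. The Markov process is constructed, and shown to be unique, in \S5.

\section{The drift and the reference measures}

A map $G\colon D(G)\subset H\to H$ is \emph{dissipative} if $\langle G(x)-G(y),x-y\rangle\le0$ for all $x,y\in D(G)$. It is \emph{$m$-dissipative} if in addition $I-\varepsilon G$ is onto for every $\varepsilon>0$. The following classical lemma (cf. \cite{B71}) is the only place where the particular form of $F$ matters.

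\begin{Lemma}\label{drift}
$F$ is $m$-dissipative, and $\int|x|^2\nu(dx)<\infty$ for every $\nu\in\cM$.
\end{Lemma}

\begin{proof}
We have $\langle F(x)-F(y),x-y\rangle=-\int_\cO(\Psi(x)-\Psi(y))(x-y)\le0$. Let $y\in H$, $\varepsilon>0$ and $\overline\Psi(s):=\int_0^s\Psi$. By (A2), the functional $\frac12|x-y|^2+\varepsilon\int_\cO\overline\Psi(x)$ is convex, differentiable and coercive on $L^{r+1}(\cO)$. A minimizer $x$ satisfies $\varepsilon\Psi(x)=(-\Delta)^{-1}(y-x)\in H^1_0$, that is, $x\in D(F)$ and $x-\varepsilon F(x)=y$. Finally $|s|\le c(1+|\Psi(s)|)$, so Poincar\'e's inequality gives $|x|\le c'(1+|F(x)|)$ on $D(F)$.
\end{proof}

We recall the standard properties of the Yosida approximations \cite[Propositions 2.2 and 2.6]{B73}. The map $J_\varepsilon:=(I-\varepsilon F)^{-1}$ is $1$-Lipschitz on $H$, and $F_\varepsilon:=(J_\varepsilon-I)/\varepsilon$ is Lipschitz and dissipative. As $\varepsilon\to0$,
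\begin{equation}\label{yos}
F_\varepsilon\to F\ \text{ and }\ |F_\varepsilon|\le|F|\ \text{ on }D(F),\qquad|F_\varepsilon|\to\infty\ \text{ off }D(F).
\end{equation}
In particular $D(F)$ and $F$ are Borel.

Let $\cW:=\{w\in C([0,\infty);H):w_0=0\}$, and let $\P$ be the law of $\sqrt C\,W$ on $\cW$, with expectation $\E$. Put $\theta_tw:=w_{t+\cdot}-w_t$. On $\Omega:=H\times\cW$ we use the measures $\P_\rho:=\rho\otimes\P$ and $\P_x:=\delta_x\otimes\P$.

Let $G$ be dissipative. A \emph{$G$-solution} on $[0,T]$ with data $(x,w)\in\Omega$ is a continuous path $\xi$ such that $\xi_s\in D(G)$ for a.e. $s$, $G(\xi)\in L^2(0,T;H)$, and
\begin{equation}\label{eq}
\xi_t=x+\int_0^tG(\xi_s)\,ds+w_t,\qquad t\le T.
\end{equation}
Let $\eta$ be a $K$-solution with the same $w$, where $K$ is dissipative and $D(G)\subset D(K)$. Then $z:=\xi-\eta$ is absolutely continuous and $\langle z,\dot z\rangle\le|z|\,|G-K|(\xi)$. Hence
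\begin{equation}\label{comp}
|\xi_t-\eta_t|\le|\xi_0-\eta_0|+\int_0^t|G-K|(\xi_s)\,ds.
\end{equation}
Taking $K=G$ shows that there is at most one $G$-solution, denoted by $X^G(x,w)$, and that it is $1$-Lipschitz in $x$. Whenever it exists on $[0,h+t]$, it can be restarted:
\begin{equation}\label{flow}
X^G_{h+t}(x,w)=X^G_t\bigl(X^G_h(x,w),\theta_hw\bigr).
\end{equation}

If $G$ is defined on all of $H$ and Lipschitz, then $X^G$ exists for all data, is continuous in $(x,w)$, and is $\P$-integrable by Gronwall's lemma. We then write $P^G_tf(x):=\E f(X^G_t(x,\cdot))$. Denoting Lipschitz constants by $[\,\cdot\,]$, we have $[P^G_tf]\le[f]$.

By \eqref{yos} and \eqref{comp}, if $X^F(x,w)$ exists on $[0,T]$, it is the uniform limit of $X^{F_{1/n}}(x,w)$. So the data for which it exists are those for which this sequence converges uniformly to an $F$-solution. They form a Borel set, on which $X^F$ is a Borel function of $x$ and $w|_{[0,T]}$.

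From now on we fix $\nu\in\cM$ and its constant $\lambda$. We write $\|\cdot\|$ for the norm of $L^2(H,\nu)$, for scalar and $H$-valued functions alike, and $(\cdot,\cdot)$ for its inner product.

\section{Regular approximations}

Fix an orthonormal basis of $H$, and let $\pi_n$ be the orthogonal projection onto the span $E_n$ of its first $n$ vectors. Let $\cD$ consist of the functions $\phi\circ\pi_n$ with $n\in\N$ and $\phi\in C_b^\infty(E_n)$. We call a dissipative map $G\colon H\to H$ \emph{regular} if $G=\pi_n\circ G\circ\pi_n$ for some $n$ and $G$ is smooth, with bounded derivatives of all positive orders.

Choose smooth probability densities $\varrho_n$ on $E_n$, supported in $\{|y|\le1/n\}$. For a scalar or $H$-valued Lipschitz function $f$ put
$$S_nf(x):=\int_{E_n}f(\pi_nx-y)\varrho_n(y)\,dy.$$
Then $S_nf$ is smooth with bounded derivatives of all positive orders, $[S_nf]\le[f]$, and $|S_nf-f|(x)\le[f](|x-\pi_nx|+1/n)$. Thus $S_nf\to f$ pointwise and, by Lemma \ref{drift}, in $L^2(\nu)$. In particular $\cD$ is dense in $L^2(\nu)$. The maps $\pi_nS_nF_\varepsilon$ are regular and tend to $F_\varepsilon$ in $L^2(\nu)$. So, by \eqref{yos},
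\begin{equation}\label{Gn}
\text{there are regular }G_n\text{ with }\|G_n-F\|\to0.
\end{equation}

\begin{Lemma}\label{kolm}
Let $G$ be regular, $f\in\cD$ and $u_t:=P^G_tf$. Then $u_t\in\cD$, the map $t\mapsto u_t$ is $C^1$ in $L^2(\nu)$, and
\begin{equation}\label{err}
\|\partial_tu_t-N_0u_t\|\le[f]\,\|G-F\|.
\end{equation}
\end{Lemma}

\begin{proof}
Take $n$ with $f=f\circ\pi_n$ and $G=\pi_nG\pi_n$. Then $Y:=\pi_n(X^G-w)$ solves the ordinary differential equation $\dot Y=G(Y+\pi_nw)$, $Y_0=\pi_nx$, in $E_n$. By the variational equations and Gronwall's lemma, its $x$-derivatives of each positive order are continuous in $(t,x)$ and bounded uniformly in $x$, $w$ and $t\le T$. Hence $u_t\in\cD$, with $x$-derivatives continuous in $t$ and bounded for $t\le T$. It\^o's formula, applied in $u_{t+h}=P^G_hu_t$, gives the backward equation
$$\partial_tu_t=\tfrac12\Tr(CD^2u_t)+\langle G,Du_t\rangle.$$
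The right side is continuous in $t$ and bounded by $c_T(1+|x|)$, so the equation holds in $L^2(\nu)$. Finally $\partial_tu_t-N_0u_t=\langle G-F,Du_t\rangle$ and $|Du_t|\le[f]$.
\end{proof}

\begin{Lemma}\label{almost}
Let $G$ be regular and let $f\ge0$ be Lipschitz. Then
\begin{equation}\label{alm}
\int_HP^G_tf\,d\nu\le e^{\lambda t}\Bigl(\int_Hf\,d\nu+t\,[f]\,\|G-F\|\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
For $f\in\cD$, \eqref{exc} and \eqref{err} give $\frac d{dt}\int u_t\,d\nu\le\lambda\int u_t\,d\nu+[f]\,\|G-F\|$, and \eqref{alm} follows. For general $f$, apply this to $S_n(f\wedge n)\in\cD$. These functions tend to $f$ pointwise, are at most $S_nf$, and have Lipschitz constant at most $[f]$. Fatou's lemma concludes the proof.
\end{proof}

\section{Essential $m$-dissipativity of the Kolmogorov operator}

\begin{Theorem}\label{gen}
The operator $(N_0,C_b^2(H))$ is well defined and closable in $L^2(H,\nu)$. If $N_2$ denotes its closure, then $N_2-\lambda/2$ is $m$-dissipative and $\cD$ is a core. In particular, for $f\in D(N_2)$ the Kolmogorov equation $v'=N_2v$, $v(0)=f$, is solved by $v(t)=e^{tN_2}f$.
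\end{Theorem}

The shift by $\lambda/2$ is that of \cite[Proposition 2.4]{BBDR}. It vanishes for infinitesimally invariant $\nu$.

\begin{proof}
Since $|F|\in L^2(\nu)$, $N_0$ maps $C_b^2(H)$ into $L^2(\nu)$. From $N_0(\varphi^2)\ge2\varphi N_0\varphi$ and \eqref{exc} we get
$$(N_0\varphi,\varphi)\le\tfrac\lambda2\|\varphi\|^2,\qquad\varphi\in C_b^2(H).$$
If $\psi\in C_b^2(H)$ vanishes $\nu$-a.e., replacing $\varphi$ by $\varphi+s\psi$, $s\in\R$, shows that $(N_0\psi,\varphi)=0$ for all $\varphi$. So $N_0$ respects $\nu$-classes, and $N_0-\lambda/2$ is dissipative and densely defined. By the Lumer--Phillips theorem \cite[Theorem II.3.15]{EN}, it remains to show that $(\alpha-N_0)\cD$ is dense for some $\alpha>\lambda/2$.

Let $g$ be orthogonal to this space. With the notation of Lemma \ref{kolm},
$$\frac d{dt}\,e^{-\alpha t}(u_t,g)=e^{-\alpha t}(\partial_tu_t-N_0u_t,g).$$
Integrating over $(0,\infty)$ gives $|(f,g)|\le\alpha^{-1}[f]\,\|G-F\|\,\|g\|$. By \eqref{Gn}, $(f,g)=0$ for all $f\in\cD$, so $g=0$.
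\end{proof}

\section{Existence and uniqueness of the weak solution}

\begin{Theorem}[Existence]\label{ex}
There are a conservative strong Markov process $\M=(\Omega,\cF,(\cF_t),(X_t),(\P_x)_{x\in H})$ on $H$ with continuous paths, and a Borel set $\overline H\subset H$, such that the following holds for every $\nu\in\cM$.
\begin{enumerate}
\item[{\rm(i)}] For bounded Borel $f$, the function $p_tf(x):=\E_xf(X_t)$ is a $\nu$-version of $e^{tN_2}f$. If $f\ge0$, then $\int p_tf\,d\nu\le e^{\lambda t}\int f\,d\nu$.
\item[{\rm(ii)}] $\nu(\overline H)=1$, and $\P_x[X_t\in\overline H\text{ for all }t\ge0]=1$ for every $x\in\overline H$. If $\rho$ is a probability measure with $\rho(\overline H)=1$, then under $\P_\rho$ the variable $X_0$ has law $\rho$, and
$$\varphi(X_t)-\int_0^tN_0\varphi(X_s)\,ds,\qquad t\ge0,$$
is an $(\cF_t)$-martingale for every $\varphi\in C_b^2(H)$.
\end{enumerate}
\end{Theorem}

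\begin{Theorem}[Uniqueness]\label{un}
Let $\M'$ be a continuous Markov process on $H$ whose transition operators $p'_t$ are bounded on $L^2(H,\nu)$, locally uniformly in $t$. Suppose that $\M'$ has the martingale property in Theorem {\rm\ref{ex}(ii)} for $\rho=\nu$. Then, for $\nu$-a.e. starting point, $\M'$ and $\M$ have the same finite dimensional distributions.
\end{Theorem}

The main step is to solve \eqref{eq} with $G=F$ for almost all data.

\begin{Proposition}\label{ae}
For $\P_\nu$-a.e. $(x,w)$, the solution $X^F(x,w)$ exists on $[0,\infty)$. Under $\P_\nu$, the law of $X^F_t$ is at most $e^{\lambda t}\nu$.
\end{Proposition}

Its proof rests on the following Gronwall lemma. The point is that the Lipschitz constant of $q$ does not appear in the conclusion.

\begin{Lemma}\label{key}
Let $G$ be regular and let $q\ge0$ be Lipschitz. Let $v_t$, $0\le t\le T$, be nonnegative functions on $H$ with $v_0=0$, $[v_t]\le L$ and
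\begin{equation}\label{sub}
v_{t+h}\le P^G_hv_t+\int_0^hP^G_sq\,ds,\qquad t,h\ge0,\quad t+h\le T.
\end{equation}
Then $\int v_T\,d\nu\le Te^{\lambda T}\bigl(\|q\|+L\|G-F\|\bigr)$.
\end{Lemma}

\begin{proof}
Put $a(t):=\int v_t\,d\nu$ and $\delta:=\|G-F\|$. Applying \eqref{alm} to both terms in \eqref{sub}, we find
$$a(t+h)\le e^{\lambda h}\Bigl(a(t)+h\bigl(\|q\|+L\delta+h[q]\delta\bigr)\Bigr).$$
Iterating $k$ times with $h=T/k$ gives $a(T)\le Te^{\lambda T}(\|q\|+L\delta+h[q]\delta)$. Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ae}]
Let $G,K$ be regular, $q:=|G-K|$ and $T>0$. For $t\le T$ put
\begin{align*}
U_t(x)&:=\E\sup_{s\le t}|X^G_s-X^K_s|,\\
V_t(x)&:=\E\Bigl|X^G_t-x-w_t-\int_0^tK(X^G_s)\,ds\Bigr|.
\end{align*}
Solutions are $1$-Lipschitz in $x$, so $[U_t]\le2$ and $[V_t]\le2+T[K]$.

Both families satisfy \eqref{sub}. Indeed, let $y:=X^G_h(x,w)$ and $Q:=\int_0^hq(X^G_s(x,w))\,ds$. By \eqref{comp}, $X^G$ and $X^K$ are within $Q$ of each other on $[0,h]$. Restart both at time $h$, and move the new starting point of the $K$-solution to $y$. This changes that solution by at most $Q$. Hence
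$$\sup_{s\le t+h}|X^G_s-X^K_s|(x,w)\le Q+\sup_{s\le t}|X^G_s-X^K_s|(y,\theta_hw).$$
Since $\theta_hw$ has law $\P$ and is independent of $y$, taking expectations gives \eqref{sub} for $U$. For $V$, write $V_{t+h}=\E|\int_0^{t+h}(G-K)(X^G_s)\,ds|$, split the integral at $h$, and use \eqref{flow} in the same way.

Lemma \ref{key} for $U$ is the estimate \eqref{cauchy}. So, with $G_n$ as in \eqref{Gn}, the sequence $X^{G_n}$ is Cauchy in $L^1(\P_\nu;C([0,T];H))$ for every $T$. Call its limit $\xi$. By \eqref{alm}, $\E_\nu f(\xi_t)\le e^{\lambda t}\int f\,d\nu$ for bounded Lipschitz $f\ge0$. This extends to indicators of closed sets and then, by regularity, of Borel sets. Thus the law of $\xi_t$ is at most $e^{\lambda t}\nu$. In particular, almost surely, $\xi_s\in D(F)$ for a.e. $s$ and $F(\xi)\in L^2(0,T;H)$.

Now apply Lemma \ref{key} to $V$ with $G=G_n$, and let $n\to\infty$ with $K$ fixed:
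$$\E_\nu\Bigl|\xi_T-x-w_T-\int_0^TK(\xi_s)\,ds\Bigr|\le Te^{\lambda T}\|F-K\|.$$
By the bound on the law of $\xi_s$, replacing $K$ by $F$ on the left costs at most another $Te^{\lambda T}\|F-K\|$. Since $\|F-K\|$ can be made arbitrarily small, $\xi_T=x+\int_0^TF(\xi_s)\,ds+w_T$ almost surely. By continuity this holds for all $T$ simultaneously, so $\xi=X^F$.
\end{proof}

To obtain an invariant set of starting points, define
$$I_T(x,w):=\int_0^T|F(X^F_s(x,w))|^2ds$$
if $X^F(x,w)$ exists on $[0,T]$, and $I_T(x,w):=+\infty$ otherwise. This function is Borel by \S2 and increasing in $T$. Put
$$g_T(x):=\E\,I_T(x,\cdot),\qquad\overline H:=\{x\in H:g_T(x)<\infty\text{ for all }T\in\N\}.$$

\begin{Lemma}\label{lsc}
The function $g_T$ is lower semicontinuous on $H$.
\end{Lemma}

\begin{proof}
By Fatou's lemma it suffices to treat $I_T(\cdot,w)$ for fixed $w$. Let $x_k\to x$ with $I_T(x_k,w)\to\ell<\infty$. By \eqref{comp} the paths $\xi^k:=X^F(x_k,w)$ converge uniformly on $[0,T]$ to some $\xi$. Along a subsequence, $F(\xi^k)\to b$ weakly in $L^2(0,T;H)$. Then $\int_0^T|b|^2\le\ell$ and $\xi_t=x+\int_0^tb_s\,ds+w_t$. Put $z:=J_1(\xi-b)\in L^2(0,T;H)$, so that $b-F(z)=\xi-z$. We get
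$$0\ge\int_0^T\langle F(\xi^k)-F(z),\xi^k-z\rangle\,ds\longrightarrow\int_0^T|\xi-z|^2ds.$$
Hence $\xi=z\in D(F)$ and $b=F(\xi)$ a.e. So $\xi=X^F(x,w)$ and $I_T(x,w)\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}, except for the identification of $p_t$]
On $\Omega=H\times\cW$ let $(\cF_t)$ be the right continuous filtration generated by $x$ and $w$, completed in the usual way with respect to the measures $\P_\rho$, and let $\cF$ be the corresponding completion of the Borel $\sigma$-algebra. Put $X(x,w):=X^F(x,w)$ if $x\in\overline H$ and this solution exists on $[0,\infty)$. Otherwise put $X_t(x,w):=x$ for all $t$. For $x\in\overline H$ the first case occurs almost surely. So $X$ is continuous and adapted, and $X_0=x$. Neither $X$ nor $\overline H$ depends on $\nu$.

By Proposition \ref{ae}, $\int g_T\,d\nu\le Te^{\lambda T}\|F\|^2$. Hence $\nu(\overline H)=1$, and the same proposition gives the inequality in (i).

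Let $x\in\overline H$ and $t\le T$. By \eqref{flow}, $I_T(X_t,\theta_tw)\le I_{2T}(x,w)$. Therefore
$$g_T(X_t)\le\E_x[I_{2T}\mid\cF_t]\qquad\P_x\text{-a.s.}$$
By Doob's maximal inequality, $g_T(X_t)$ is almost surely bounded over rational $t\in[0,T]$. By Lemma \ref{lsc} and path continuity, the same bound holds for all $t\in[0,T]$. Since $g_T$ increases with $T$, the process almost surely never leaves $\overline H$.

Let $\tau$ be a stopping time. On $\{\tau<\infty\}$ we have almost surely
$$X_{\tau+t}=X_t(X_\tau,\theta_\tau w)\qquad\text{for all }t\ge0.$$
For $x\in\overline H$ this follows from \eqref{flow} and $X_\tau\in\overline H$, and for $x\notin\overline H$ it is trivial. Given $\cF_\tau$, the path $\theta_\tau w$ has law $\P$ on $\{\tau<\infty\}$. This proves the strong Markov property.

Finally, let $\rho(\overline H)=1$ and $\varphi\in C_b^2(H)$. Under $\P_\rho$ the process $X$ satisfies \eqref{eq} with $G=F$. It\^o's formula for $\varphi\circ\pi_n$ and dominated convergence give
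$$\varphi(X_t)-\int_0^tN_0\varphi(X_s)\,ds=\varphi(X_0)+\int_0^t\langle D\varphi(X_s),dw_s\rangle.$$
The right side is a martingale because $\varphi$ and $D\varphi$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{un} and identification of $p_t$]
By Jensen's inequality $\|p_tf\|^2\le\int p_t(f^2)\,d\nu\le e^{\lambda t}\|f\|^2$, so $\M$ itself satisfies the hypotheses on $\M'$. We show that $p'_t=e^{tN_2}$ for every such $\M'$.

By path continuity, $p'_tf\to f$ boundedly as $t\to0$ for $f\in C_b(H)$. Together with the local bound, this makes $(p'_t)$ a $C_0$-semigroup on $L^2(\nu)$. Call its generator $N'$. Testing the martingale property against bounded functions of $X'_0$ gives
$$p'_t\varphi-\varphi=\int_0^tp'_sN_0\varphi\,ds\quad\text{in }L^2(\nu),\qquad\varphi\in C_b^2(H).$$
So $N'$ extends $N_0$, and hence $N_2$. For large $\alpha$, the operator $\alpha-N'$ is injective, and $\alpha-N_2$ is onto by Theorem \ref{gen}. Thus $N'=N_2$. This completes the proof of Theorem \ref{ex}.

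It also shows that $p'_t=p_t$ on $L^2(\nu)$. By the Markov property, for $t_1<\dots<t_k$ and bounded Borel $f_1,\dots,f_k$, the expectations of $\prod f_i(X'_{t_i})$ and $\prod f_i(X_{t_i})$ agree for $\nu$-a.e. starting point. Take rational $t_i$, and indicators $f_i$ from a countable algebra generating the Borel sets. Then one null set serves for all choices, and path continuity extends the equality of distributions to all times.
\end{proof}

\begin{Remark}{\em
The proof gives a strong solution of \eqref{spde} from every $x\in\overline H$, and one process serves for all $\nu\in\cM$. Moreover, only the conclusions of Lemma \ref{drift} were used. Theorems \ref{gen}, \ref{ex} and \ref{un} therefore hold for any single-valued $m$-dissipative $F$ on a separable Hilbert space, any $C$ as in (A1), and any probability measure $\nu$ on $D(F)$ that satisfies \eqref{exc} and $\int(|x|^2+|F(x)|^2)\,\nu(dx)<\infty$.}
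\end{Remark}

\end{document}
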